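# Conservation laws and Hamilton–Jacobi equations on a junction: any number of branches, and the optimal rate $h^{1/3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that viscosity solutions of a Hamilton–Jacobi equation on a junction with $N$ branches are exactly the potentials of entropy solutions of a conservation law with an explicit germ. No convexity, coercivity or non-degeneracy is needed. This gives uniqueness for the conservation law, and existence for coercive fluxes, even when the germ is not $L^1$-dissipative. For two branches and $BV$ data, we prove that the Godunov scheme with a general junction flux converges in $L^1$ at rate $h^{1/3}$, and that this rate is optimal. This answers a question of Forcadel, Imbert and Monneau.

## 1. Introduction

### 1.1 Setting

Let $\Gamma$ consist of $N\ge1$ copies of $[0,\infty)$ glued at $0$. A continuous function on $(0,T)\times\Gamma$ is a family $u=(u_1,\dots,u_N)$ with a common value $u(t,0)$. Vectors are ordered componentwise. We always assume:

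**(H0)** Each $H_i:\mathbb R\to\mathbb R$ is locally Lipschitz. The function $F:\mathbb R^N\to\mathbb R$ is continuous and nonincreasing in each variable.

Consider
$$\partial_tu_i+H_i(\partial_xu_i)=0\quad(x>0),\qquad \partial_tu+F(\partial_xu_1,\dots,\partial_xu_N)=0\quad(x=0).$$
Put
$$\underline F(r)=\min\{F(r),H_1(r_1),\dots,H_N(r_N)\},\qquad \overline F(r)=\max\{F(r),H_1(r_1),\dots,H_N(r_N)\}.$$

*Viscosity solutions* are understood in the weak sense of [IM, CFGM]. Test functions $\phi$ are continuous, and $C^1$ on each closed branch. The usual inequalities hold for $x>0$. At $(t,0)$ we require $\partial_t\phi+\underline F(\partial_x\phi)\le0$ if $u-\phi$ has a local maximum, and $\partial_t\phi+\overline F(\partial_x\phi)\ge0$ if it has a local minimum. This notion is stable under locally uniform convergence of $u$, $H_i$ and $F$.

The *germ* $\mathcal G$ is the set of $p\in\mathbb R^N$ such that all $H_i(p_i)$ have a common value $\lambda(p)$ and
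$$\underline F(r)\le\lambda(p)\ \text{ for all } r\ge p,\qquad \overline F(r)\ge\lambda(p)\ \text{ for all } r\le p. \tag{1}$$
Equivalently, $u_i=p_ix-\lambda(p)t$ is a viscosity solution.

Let $q_i(a,k)=\operatorname{sgn}(a-k)(H_i(a)-H_i(k))$. A *$\mathcal G$-entropy solution* is a family $\rho_i\in L^\infty((0,T)\times(0,\infty))$ such that
$$\partial_t|\rho_i-k|+\partial_xq_i(\rho_i,k)\le0\quad\text{in }(0,T)\times(0,\infty),\quad\text{for all }k\in\mathbb R, \tag{2}$$
and whose traces at $x=0$ satisfy $p(t)\in\mathcal G$ for a.e. $t$. Traces are recalled in Section 2.

For $N=2$ one obtains the usual problem on the line by setting
$$v(t,x)=\begin{cases}\rho_1(t,x),&x>0,\\-\rho_2(t,-x),&x<0,\end{cases}\qquad H_R=H_1,\quad H_L(a)=H_2(-a),\quad F_0(a,b)=F(b,-a). \tag{3}$$

**The scheme.** The Godunov flux is $g_i(a,b)=\min_{[a,b]}H_i$ if $a\le b$, and $g_i(a,b)=\max_{[b,a]}H_i$ if $a\ge b$. Let $h\in(0,1]$, $\Delta t=\nu h$ and $t_n=n\Delta t$. Given a Lipschitz datum $u^0$ with $\rho^0=\partial_xu^0$, set $u^0_{i,j}=u^0_i(jh)$ for $j\ge0$, and
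$$\rho^n_{i,j}=\frac{u^n_{i,j+1}-u^n_{i,j}}h,\qquad u^{n+1}_{i,j}=u^n_{i,j}-\Delta t\,f^n_{i,j},\qquad f^n_{i,j}=\begin{cases}F(\rho^n_{1,0},\dots,\rho^n_{N,0}),&j=0,\\ g_i(\rho^n_{i,j-1},\rho^n_{i,j}),&j\ge1.\end{cases}$$
Thus $\rho^{n+1}_{i,j}=\rho^n_{i,j}-\nu(f^n_{i,j+1}-f^n_{i,j})$. Let $u^h$ be the piecewise bilinear interpolant, and let $\rho^h_i=\rho^n_{i,j}$ on $[t_n,t_{n+1})\times[jh,(j+1)h)$. For $N=2$ this is the scheme of [CFGM, FIM]. When using it we assume:

**(H1)** The $H_i$ are coercive, that is, $H_i(a)\to+\infty$ as $|a|\to\infty$. Also $F(r)\to+\infty$ when one $r_i\to-\infty$ with the others fixed. The $H_i$ and $F$ are $L$-Lipschitz in each variable, and $\max(2,N)\,\nu L\le1$.

### 1.2 Best previously known results

*The correspondence.* Cardaliaguet, Forcadel, Girard and Monneau [CFGM] proved $\partial_xu=\rho$, and convergence of the scheme, for $N=2$ and uniformly convex $C^2$ Hamiltonians. Forcadel, Imbert and Monneau [FIM] removed convexity. They assume that $N=2$, that the Hamiltonians are Lipschitz, coercive and not constant on any interval, that $F$ is Lipschitz and semi-coercive, and that $\rho^0\in BV$.

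Both papers use the $L^1$-dissipative theory of [AKR]. That theory does not apply for $N\ge3$: [CFGM] shows that nontrivial flux-limited germs are then not $L^1$-dissipative, and derives the conservation law only formally. Monneau [M] studies Riemann solvers for any $N$, including those of Hamilton–Jacobi germs. His existence and uniqueness theory concerns Kruzhkov ($L^1$-dissipative) germs.

*Error estimates.* [FIM] asks, as an open question, for an estimate of $\|\rho^h-\rho\|_{L^1}$. The estimates I know of need special structure.

- Cancès and Seguin [CS] obtain $h^{1/3}$ for a single bell-shaped flux with a point constraint, and $h^{1/2}$ under a further assumption.
- Badwaik and Ruf [BR] obtain $h^{1/2}$ for fluxes whose derivative is bounded away from zero.
- Ghoshal, Towers and Vaidya [GTV] treat fluxes of Panov type. They note that the rate $1/2$ is unknown for general $BV$ data and non-monotone fluxes, even with one interface.

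### 1.3 New results

For $\sigma\in L^\infty(\Gamma)$, let $\|\sigma\|_*\in[0,\infty]$ be the oscillation ($\sup-\inf$) of a continuous primitive of $\sigma$ on $\Gamma$.

**Theorem 1.** Let $N\ge1$ and assume (H0).

(a) A Lipschitz function $u$ on $(0,T)\times\Gamma$ is a viscosity solution if and only if $\partial_tu_i=-H_i(\partial_xu_i)$ a.e. and $\partial_xu$ is a $\mathcal G$-entropy solution.

(b) Every $\mathcal G$-entropy solution is the derivative of a Lipschitz viscosity solution, and belongs to $C([0,T);L^1_{\rm loc})$.

(c) Two $\mathcal G$-entropy solutions satisfy $\|\rho(t)-\tilde\rho(t)\|_*\le\|\rho(0)-\tilde\rho(0)\|_*$. In particular, the initial datum determines the solution.

(d) If the $H_i$ are coercive, a $\mathcal G$-entropy solution exists for every $\rho^0\in L^\infty(\Gamma)$ and every $T$.

**Theorem 2.** Assume (H0) and (H1). Let $u$ and $\rho$ be the solutions with data $u^0$ and $\rho^0$.

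(a) For every $N$, as $h\to0$, $u^h\to u$ locally uniformly and $\rho^h(t)\to\rho(t)$ weakly-$*$ for each $t$.

(b) If $N=2$ and $\rho^0\in BV$, then
$$\sup_{t\le T}\Big(\|\rho^h(t)-\rho(t)\|_{L^1(\Gamma)}+\|u^h(t)-u(t)\|_{L^\infty(\Gamma)}\Big)\le Ch^{1/3}.$$
The constant depends only on $T$, $H_i$, $F$, and bounds for $\|\rho^0\|_\infty$ and $TV(\rho^0)$.

Write $H_i^-(a)=\min_{b\le a}H_i(b)$ when $H_i$ is coercive.

**Theorem 3.** Let $N=2$ and $0<\nu\le1/2$. Let $\gamma(h)>0$ tend to $0$ as $h\to0$. There are convex, coercive, $1$-Lipschitz $H_1,H_2$, not constant on any interval, and a compactly supported $\rho^0\in BV$, such that for $F(r)=\max\{H_1^-(r_1),H_2^-(r_2)\}$,
$$\limsup_{h\to0}\ \frac{\sup_{t\le1}\|\rho^h(t)-\rho(t)\|_{L^1}}{\gamma(h)\,h^{1/3}}=\infty .$$

So under the hypotheses of [FIM] the exact worst-case rate is $h^{1/3}$, and Kuznetsov's classical rate $h^{1/2}$ fails. I do not claim an $L^1$ rate for $N\ge3$, nor optimality among uniformly convex fluxes.

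**Relation to the earlier germs.** For convex coercive $H_i$ and $F(r)=\max\{A,H_1^-(r_1),\dots,H_N^-(r_N)\}$, we have
$$\mathcal G=\{p:\ H_i(p_i)=F(p)\text{ for all }i\}.$$
The inclusion $\supset$ holds for any $F$, by monotonicity. Conversely, let $p\in\mathcal G$. Taking $r$ large in (1) gives $A\le\lambda(p)$, so $F(p)\le\lambda(p)$. If this inequality were strict, convexity would give $H_i<\lambda(p)$ just to the left of each $p_i$. Any $r$ slightly below $p$ in every coordinate would then violate (1).

Up to changes of variables and restriction to a box, this is the germ $\mathcal G_A$ of [CFGM] for $N=2$, and their non-dissipative germ $\mathcal G_A^{HJ}$ for $N\ge3$. Lemma 6 below identifies $\mathcal G$ with the relaxed germ of [FIM].

## 2. Preliminaries

We use three known facts, valid for a locally Lipschitz $H$ with entropy flux $q$.

**(A) Interior equivalence.** A Lipschitz function $w$ on $(0,T)\times(0,\infty)$ is a viscosity solution of $w_t+H(w_x)=0$ if and only if the equation holds a.e. and $w_x$ satisfies (2). In that case $w_x\in C([0,T);L^1_{\rm loc})$.

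For the Cauchy problem on $\mathbb R$, see [Ca, KR]. The local form follows from uniqueness in cones of dependence for both notions [CL, Kr]. For the "if" part, start the cone at a Lebesgue point of $t\mapsto w_x(t)\in L^1_{\rm loc}$.

**(B) Differences.** The difference $z$ of two Lipschitz viscosity solutions on an open set is a viscosity subsolution of $z_t-L'|z_x|=0$, for some constant $L'$. This is the standard doubling lemma behind finite speed of propagation.

**(C) Traces** (Panov [P]). If $\rho\in L^\infty$ satisfies (2), there is $p\in L^\infty(0,T)$ such that, for every $k$,
$$\operatorname*{ess\,lim}_{x\downarrow0}q(\rho(\cdot,x),k)=q(p,k)\quad\text{in }L^1_{\rm loc}(0,T).$$
No non-degeneracy of $H$ is required. We call $p$ the trace of $\rho$.

Write $a\sim_ib$ if $H_i$ is constant between $a$ and $b$. This is equivalent to $q_i(a,\cdot)=q_i(b,\cdot)$, so traces are unique up to $\sim_i$. The equivalence classes are closed intervals. For vectors, $p\sim p'$ means $p_i\sim_ip_i'$ for all $i$.

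**Lemma 4.**

(i) If $p\in\mathcal G$ and $p'\sim p$, then $p'\in\mathcal G$.

(ii) If $p,\tilde p\in\mathcal G$ and $p\le\tilde p$, then $\lambda(p)\ge\lambda(\tilde p)$.

*Proof.* (i) Let $r\ge p'$. Either $r\ge p$, or some $r_i$ lies in $[p_i',p_i)$, in which case $H_i(r_i)=\lambda(p)$. In both cases $\underline F(r)\le\lambda(p)$. The other condition is symmetric.

(ii) We use an intermediate value argument in the spirit of [LS]. Suppose $\lambda(p)<\mu<\lambda(\tilde p)$, and choose $r_i\in[p_i,\tilde p_i]$ with $H_i(r_i)=\mu$. Then (1) gives both $F(r)\le\lambda(p)$ and $F(r)\ge\lambda(\tilde p)$, a contradiction. ∎

Part (i) shows that the condition $p(t)\in\mathcal G$ does not depend on the choice of trace. Part (ii) replaces $L^1$-dissipativity.

Next we blow up at almost every time, as is done in [C] for strictly concave fluxes.

**Lemma 5.** Let $u$ be Lipschitz on $(0,T)\times\Gamma$ and a viscosity solution on each open branch. Let $p$ be the trace of $\rho=\partial_xu$. There is a sequence $\ell_m\downarrow0$ such that almost every $t$ is *regular*, in the following sense:

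- $u(\cdot,0)$ is differentiable at $t$, and $\lambda:=-\partial_tu(t,0)$ equals $H_i(p_i(t))$ for all $i$.
- Every uniform limit point, on $\{|s|\le1,\ 0\le x\le1\}$, of
$$U^m_i(s,x)=\ell_m^{-1}\big(u_i(t+\ell_ms,\ell_mx)-u(t,0)\big)$$
has the form $-\lambda s+W_i(x)$, with $W_i(0)=0$ and $W_i'\sim_ip_i(t)$ a.e. In particular $W(1)\sim p(t)$.

The same sequence can be used for two such functions.

*Proof.* Let $M$ bound $|\rho_i|$ and $|p_i|$. On $[-M,M]$ define
$$\omega_i(a,b)=\int_{-M-1}^{M+1}|q_i(a,k)-q_i(b,k)|\,dk .$$
This is a Lipschitz pseudometric that vanishes exactly when $a\sim_ib$. By (C), dominated convergence, and continuity of translations in $L^1$, the functions
$$t\mapsto\int_{-1}^1\!\int_0^1\omega_i\big(\rho_i(t+\ell s,\ell x),p_i(t)\big)\,dx\,ds$$
tend to $0$ in $L^1_{\rm loc}(0,T)$ as $\ell\to0$. Choose $\ell_m$ along which they tend to $0$ a.e., for both functions if there are two.

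At such a $t$, the distance from $\partial_xU^m_i$ to the class of $p_i(t)$ tends to $0$ in measure. Hence $\partial_sU_i^m=-H_i(\partial_xU^m_i)\to-H_i(p_i(t))$ in measure. Limit points exist by Arzelà–Ascoli. Since the class is a closed interval, each limit point equals $-H_i(p_i(t))s+W_i(x)$ with $W_i$ as stated. If $u(\cdot,0)$ is also differentiable at $t$, evaluation at $x=0$ gives $H_i(p_i(t))=\lambda$. ∎

## 3. Proof of Theorem 1(a)–(c)

**(a), "only if".** By (A), we only need $p(t)\in\mathcal G$ at regular times $t$. A limit $-\lambda s+W_i(x)$ from Lemma 5 is a viscosity solution near $(0,0)$, by stability.

Let $r\ge p(t)$. If $H_i(r_i)\le\lambda$ for some $i$, then $\underline F(r)\le\lambda$. Otherwise each $r_i$ lies to the right of the class of $p_i(t)$, so $W_i(x)\le r_ix$. The test function $-\lambda s+r_ix$ then touches the limit from above at $(0,0)$, and again $\underline F(r)\le\lambda$. The second half of (1) is symmetric.

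**(a), "if".** By (A), $u$ is a viscosity solution on the open branches. Let $u-\phi$ have a local maximum, equal to $0$, at $(t_0,0)$. Fix $r$ with $r_i>\partial_x\phi_i(t_0,0)$ for all $i$. There are $\ell,c>0$ such that
$$u_i(t,x)-r_ix\le\phi(t,0)-cx\qquad(|t-t_0|\le\ell,\ 0\le x\le\ell).$$
Set
$$\Phi(t)=\max_{i,\ 0\le x\le\ell}\,(u_i(t,x)-r_ix).$$
This function is Lipschitz, and $\Phi\le\phi(\cdot,0)$ with equality at $t_0$. For $t$ near $t_0$ the maximum is not attained at $x=\ell$. Take such a $t$ that is regular and at which $\Phi$ is differentiable.

- If the maximum is attained at some $x\in(0,\ell)$ on branch $i$, then $(\Phi'(t),r_i)$ belongs to the superdifferential of $u_i$ at $(t,x)$. Hence $\Phi'(t)\le-H_i(r_i)\le-\underline F(r)$.
- If it is attained at $x=0$, then $\Phi'(t)=\partial_tu(t,0)=-\lambda$ and $W(1)\le r$. By Lemma 4(i), $W(1)\in\mathcal G$. Hence $\Phi'(t)\le-\underline F(r)$ by (1).

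Integrating, we get for $t<t_0$ close to $t_0$
$$\phi(t_0,0)-\phi(t,0)\le\Phi(t_0)-\Phi(t)\le-(t_0-t)\underline F(r).$$
Divide by $t_0-t$, let $t\uparrow t_0$, and then let $r\downarrow\partial_x\phi(t_0,0)$. This gives the subsolution inequality. The supersolution inequality is symmetric.

**(b).** Taking $|k|$ large in (2) gives $\partial_t\rho_i+\partial_xH_i(\rho_i)=0$. So there are Lipschitz functions $u_i$ with $\partial_xu_i=\rho_i$ and $\partial_tu_i=-H_i(\rho_i)$. By (C) with $|k|$ large, $\frac d{dt}u_i(t,0)=-H_i(p_i(t))$, which does not depend on $i$. After adding constants, the $u_i$ agree at $x=0$. Now apply (a) and (A).

**(c).** Let $u,\tilde u$ be the potentials given by (b), and let $z=u-\tilde u$. By symmetry it suffices to prove
$$\sup_\Gamma z(t,\cdot)\le\sup_\Gamma z(0,\cdot). \tag{4}$$
Such comparison principles are known for coercive Hamiltonians (see [LS] and the references in [FIM]). Here is a proof under (H0).

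Assume the right side of (4) is finite. For $\sigma>0$ let
$$\Phi(t)=\max_{i,x}\big(z_i(t,x)-\sigma\sqrt{1+x^2}\big),$$
which is Lipschitz. Take $t$ regular for both solutions, with $\Phi$ differentiable at $t$.

If the maximum is attained at some $x>0$, then $\Phi'(t)\le L'\sigma$ by (B). If it is attained at $0$, then $z_i(t,x)-z(t,0)\le\sigma x^2/2$. Blowing up both solutions along a common subsequence gives $W(1)\le\tilde W(1)$. Lemma 4 then yields $\Phi'(t)=\tilde\lambda-\lambda\le0$.

Thus $\Phi(t)\le\Phi(0)+L'\sigma t$. Letting $\sigma\to0$ proves (4). ∎

## 4. Convergence of the scheme and existence

**Proof of Theorem 2(a).** Let $R=\|\rho^0\|_\infty$. Choose successively:

- $\Lambda$ strictly larger than all $|H_i|$ on $[-R,R]$ and than $|F|$ on $[-R,R]^N$;
- $M_0>0$ such that $H_i(a)>\Lambda$ whenever $|a|\ge M_0$;
- $M\ge M_0$ such that $F(M_0,\dots,M_0,-M,M_0,\dots,M_0)>\Lambda$ for every position of $-M$.

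By (H1), the map $u^n\mapsto u^{n+1}$ preserves order. It commutes with the addition of constants, so it does not increase sup-distances. Comparing consecutive time steps gives $|f^n_{i,j}|\le\Lambda$.

We have $g_i(a,b)\ge\min_{[a,\infty)}H_i$ and $g_i(a,b)\ge\min_{(-\infty,b]}H_i$. Therefore $\rho^n_{i,j}<M_0$ for $j\ge0$, and $\rho^n_{i,j}>-M_0$ for $j\ge1$. The bound on $f^n_{i,0}$ then gives $\rho^n_{i,0}>-M$. Hence
$$|\partial_tu^h|\le\Lambda,\qquad|\partial_xu^h|\le M. \tag{5}$$

The scheme is monotone and consistent. By the argument of Barles and Souganidis [BS], every limit point of $u^h$ is a viscosity solution. At a junction point, the discrete contact points lie either at the node $0$ or inside a branch, which produces $\underline F$ and $\overline F$. By (4) the limit is unique. The convergence of $\rho^h$ follows from (5) and Theorem 1(a). ∎

**Proof of Theorem 1(d).** Replace $F$ by $\hat F(r)=\max\{F(r),H^-_1(r_1),\dots,H_N^-(r_N)\}$. This leaves $\mathcal G$ unchanged, because $\overline F$ is unchanged and $H_i^-(r_i)\le H_i(p_i)$ whenever $r\ge p$. Moreover $\hat F\to\infty$ when any $r_i\to-\infty$.

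Let $\Pi_m$ be the coordinatewise projection onto $[-m,m]$, and let $\hat F_m$ be a mollification of $\hat F$ at scale $1/m$. The functions
$$H_i(\Pi_ma)+|a-\Pi_ma|,\qquad \hat F_m(\Pi_mr)+\sum_i(-m-r_i)_+$$
satisfy (H1) for small $\nu$, and converge locally uniformly to $H_i$ and $\hat F$. The constants $\Lambda,M_0,M$ chosen for $(H_i,\hat F)$ work for all large $m$. The corresponding solutions are thus uniformly Lipschitz, and a subsequence converges to a viscosity solution. Theorem 1(a) concludes the proof. ∎

The next lemma says that each element of the germ becomes a stationary state of the scheme after changing one cell on each branch. Formula (6) is the Godunov relaxation used in [FIM].

**Lemma 6.** Assume (H1), and let $H_i(p_i)=\lambda$ for all $i$. Then $p\in\mathcal G$ if and only if there is $r\in\mathbb R^N$ with
$$F(r)=g_i(r_i,p_i)=\lambda\quad\text{for all }i. \tag{6}$$
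If $|\lambda|\le\Lambda$, one can take $|r_i|\le M$.

*Proof.* Enlarging the constants if necessary, assume $|\lambda|\le\Lambda$. Put
$$a_i=\inf\{a\le p_i:H_i\ge\lambda\text{ on }[a,p_i]\},\qquad b_i=\sup\{b\ge p_i:H_i\le\lambda\text{ on }[p_i,b]\}.$$
Then $g_i(r_i,p_i)=\lambda$ exactly when $a_i\le r_i\le b_i$. The points $p_i$, $b_i$ and every finite $a_i$ solve $H_i=\lambda$, so they lie in $(-M_0,M_0)$.

Let $p\in\mathcal G$. There are points $r'\ge p$ arbitrarily close to $b$ with $H_i(r'_i)>\lambda$ for all $i$. So (1) gives $F(b)\le\lambda$. Likewise $F(a)\ge\lambda$ if all $a_i$ are finite. If not, replace the infinite ones by $-M$; then $F(a)>\Lambda\ge\lambda$. The intermediate value theorem on the segment from $a$ to $b$ gives $r$.

Conversely, assume (6). If $r'\ge p$ and $H_i(r_i')>\lambda$ for all $i$, then $r'\ge b\ge r$, so $F(r')\le\lambda$. The other half of (1) is symmetric. ∎

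## 5. Proof of Theorem 2(b)

Let $N=2$. The letter $C$ denotes constants as in the theorem.

We may assume that each $\rho^0_i$ is constant for large $x$. Indeed, making it constant beyond $x=X$ does not change $u^h$, or its limit $u$, for $t\le T$ and $x\le X-T/\nu-3$. Our constants do not depend on $X$, so we can let $X\to\infty$.

After this reduction, $u^h$ and $u$ are equal and affine far out on each branch. It therefore suffices to prove the $L^1$ estimate.

We double variables as in Kuznetsov [Ku]. The difficulty is the lack of a uniform $BV$ bound near the junction. We overcome it by replacing each cell value with a two-point measure, and absorbing the resulting errors in the entropy dissipation of the scheme.

We drop the indices $i$ and $n$ when possible, and write
$$\beta_j=|f_{j+1}-f_j|\quad(j\ge0),\qquad d_j=|\rho_j-\rho_{j-1}|+|\rho_{j+1}-\rho_j|\quad(j\ge1).$$

### 5.1 Regularity

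**Lemma 7.** For times in $[0,T]$ and $z>0$, on each branch,
$$\sum_j\beta^n_j\le C,\qquad\|\rho(s)-\rho(s')\|_{L^1}\le C|s-s'|, \tag{7}$$
$$\int_0^\infty|\rho^h(t,x+z)-\rho^h(t,x)|\,dx\le C(\sqrt z+z),\qquad\sqrt h\sum_jd^n_j\le C. \tag{8}$$

*Proof.* In the variables (3), the scheme is $v_j^{n+1}=v_j^n-\nu(f_{j+1}-f_j)$ for $j\in\mathbb Z$. Here $f_j$ is $g_L$, $F_0$ or $g_R$ evaluated at $(v_{j-1},v_j)$, according as $j<0$, $j=0$ or $j>0$. This scheme is conservative and order preserving, hence an $\ell^1$-contraction [CM]. So $\sum_{i,j}\beta^n_{i,j}\le\sum_{i,j}\beta^0_{i,j}\le C$. The second bound in (7) follows from Theorem 2(a) by weak lower semicontinuity.

For (8) we use the averaging argument of [BGKT]. For $J\ge0$ let $V_J^n=\sum_{j\ge J}|\rho^n_{j+1}-\rho^n_j|$. Extend $(\rho_j^n)_{j\ge J}$ to the left by the constant $\rho^n_J$, and apply one Godunov step on the whole line. The result equals $\rho_J^n$ for $j<J$ and $\rho^{n+1}_j$ for $j>J$. Its total variation is at most $V^n_J$. Hence
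$$V_J^{n+1}\le V_J^n+\nu\beta^n_J .$$
By (7), $\sum_J\sum_{m<n}\nu\beta_J^m\le C/h$. Given $\ell\in(0,1]$, some $J\le\ell/h$ therefore has $V^n_J\le C/\ell$. The integral in (8) is then at most $2M\ell+Cz/\ell$. Take $\ell=\min(1,\sqrt z)$. The last bound in (8) is the case $z=h$. ∎

### 5.2 Entropy inequalities with interface states

For $j\ge1$, choose $\kappa_j$ between $\rho_{j-1}$ and $\rho_j$ with $H(\kappa_j)=f_j$. Then
$$f_j=g(\rho_{j-1},\kappa_j)=g(\kappa_j,\rho_j)=H(\kappa_j). \tag{9}$$
Define the dissipation
$$\mu_j(k)=q(\kappa_j,k)-q(\kappa_{j+1},k)-\nu^{-1}\big(|\rho^{n+1}_j-k|-|\rho^n_j-k|\big).$$

**Lemma 8.** We have $\mu_j(k)\ge0$ for all $j\ge1$ and all $k$. If $p\in\mathcal G$, $r$ satisfies (6), and $e^n=\sum_{i=1}^2|\rho^n_{i,0}-r_i|$, then
$$\sum_{i=1}^2q_i(\kappa^n_{i,1},p_i)\le-\nu^{-1}(e^{n+1}-e^n). \tag{10}$$

*Proof.* The flux $g$ is nondecreasing in its first argument and nonincreasing in its second. So if $g(a,\kappa)=H(\kappa)$ and $g(a',\kappa')=H(\kappa')$, then
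$$g(a\vee a',\kappa\vee\kappa')-g(a\wedge a',\kappa\wedge\kappa')\ge q(\kappa,\kappa'). \tag{11}$$
Similarly, if $g(\kappa,b)=H(\kappa)$ and $g(\kappa',b')=H(\kappa')$, then
$$g(\kappa\vee\kappa',b\vee b')-g(\kappa\wedge\kappa',b\wedge b')\le q(\kappa,\kappa'). \tag{12}$$
As in [CM], any order-preserving function $G$ satisfies
$$|G(X)-G(Y)|\le G(X\vee Y)-G(X\wedge Y).$$

Apply this to $G(a,b,c)=b-\nu(g(b,c)-g(a,b))$, with $X=(\kappa_j,\rho_j,\kappa_{j+1})$ and $Y=(k,k,k)$. By (9), $G(X)=\rho_j^{n+1}$. Then (11) and (12) give $\mu_j(k)\ge0$.

For (10), use the variables (3) and the two order-preserving functions
$$G_-(a,b,c,d)=b-\nu(F_0(b,c)-g_L(a,b)),\qquad G_+(a,b,c,d)=c-\nu(g_R(c,d)-F_0(b,c)).$$
Take $X=(-\kappa_{2,1},-\rho_{2,0},\rho_{1,0},\kappa_{1,1})$ and $Y=(-p_2,-r_2,r_1,p_1)$. By (9) and (6),
$$(G_-,G_+)(X)=(-\rho^{n+1}_{2,0},\rho^{n+1}_{1,0}),\qquad (G_-,G_+)(Y)=(-r_2,r_1).$$
Add the inequalities for $G_-$ and $G_+$. The $F_0$ terms cancel. Apply (11) to $g_R$ and (12) to $g_L$. Since $q_L(-a,-b)=-q_2(a,b)$, we obtain (10). ∎

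### 5.3 Splitting a cell value

**Lemma 9.** For each $j\ge1$ there is a probability measure $\pi_j$, supported on at most two points of $[-M,M]$, such that for all $k$,
$$0\le\int|\xi-k|\,d\pi_j(\xi)-|\rho_j-k|\le\min\{d_j,\ h^{-1/2}\mu_j(k)\}, \tag{13}$$
$$\Big|\int q(\xi,k)\,d\pi_j(\xi)-q(\kappa_j,k)\Big|\le\mu_j(k)+3\beta_j+\sqrt h\,d_j. \tag{14}$$

*Proof.* By the symmetry $\rho\to-\rho$, $H(a)\to-H(-a)$, we may assume $\kappa_j\le\rho_j$. Let $\bar f=\max(f_j,f_{j+1})$ and $I=[\kappa_j,\rho_j\vee\kappa_{j+1}]$. We claim that
$$\bar f-\beta_j\le H(k)\le\bar f+\tfrac12\mu_j(k)\qquad(k\in I). \tag{15}$$
By (9), $H\ge f_j$ on $[\kappa_j,\rho_j]$. If $\rho_j<\kappa_{j+1}$, then also $H\ge f_{j+1}$ on $[\rho_j,\kappa_{j+1}]$. This proves the lower bound.

For the upper bound, if $\kappa_{j+1}\le k\le\rho_j$ then $H(k)\le f_{j+1}$ by (9). The remaining $k\in I$ satisfy $\kappa_j\le k\le\kappa_{j+1}$, and for these
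$$\mu_j(k)\ge2H(k)-f_j-f_{j+1}-\beta_j=2(H(k)-\bar f).$$
This proves (15).

Put $c=\bar f+\sqrt h\,d_j$. If $H(\rho_j)\le c$, let $\pi_j$ be the Dirac mass at $\rho_j$. Then (13) is trivial.

Otherwise $\kappa_j<\rho_j<\kappa_{j+1}$. Let $(a,b)\subset(\kappa_j,\kappa_{j+1})$ be the component of $\{H>c\}$ containing $\rho_j$. Let $\pi_j$ be the probability measure on $\{a,b\}$ with mean $\rho_j$. The middle term of (13) vanishes for $k\notin(a,b)$. For $k\in(a,b)$ it lies in $[0,d_j]$, while (15) gives $\mu_j(k)\ge2\sqrt h\,d_j$. So (13) holds.

In both cases, every $\xi$ in the support of $\pi_j$ lies in $I$ and satisfies $|H(\xi)-f_j|\le\beta_j+\sqrt h\,d_j$. Moreover,
$$q(\xi,k)-q(\kappa_j,k)=\begin{cases}\pm(H(\xi)-f_j),&k\notin[\kappa_j,\xi],\\ (H(\xi)-f_j)-2(H(k)-f_j),&k\in[\kappa_j,\xi].\end{cases}$$
In the second case $|H(k)-f_j|\le\beta_j+\frac12\mu_j(k)$ by (15). This proves (14). ∎

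We use these measures for $j\ge2$. From now on, $\pi_1$ denotes instead the Dirac mass at $\kappa_1$.

### 5.4 Doubling of variables

By (7) the error is bounded by $C$, so we may assume $h$ small. Also by (7), it suffices to estimate the error at a grid time $\tau\le T$. Set
$$\varepsilon=h^{1/3},\qquad\delta=h^{2/3},\qquad\text{so that}\quad h/\delta=\delta/\varepsilon=\sqrt\delta=\varepsilon.$$

**Step 1: weights.** Let $K_\alpha(z)=e^{-|z|/\alpha}/(2\alpha)$. Put $\varphi_0=0$ and $\varphi_j(y)=K_\delta(y-jh)$ for $j\ge1$. Put
$$\psi_1(y)=\int_{-\infty}^hK_\delta(y-x)\,dx,\qquad\psi_j(y)=\int_{(j-1)h}^{jh}K_\delta(y-x)\,dx\quad(j\ge2).$$
Then $\sum_{j\ge1}\psi_j=1$ and $\psi_j'=\varphi_{j-1}-\varphi_j$. Also $\psi_1(-\infty)=1$, and $\psi_j(-\infty)=0$ for $j\ge2$. Direct computation gives
$$\int_0^\infty\psi_1+\sum_{j\ge1}\int_{-\infty}^0h\varphi_j\le C\delta, \tag{16}$$
$$|\psi_j'|\le C\varepsilon\varphi_j,\qquad|\psi_j-h\varphi_j|\le C\varepsilon h\varphi_j\qquad(j\ge2). \tag{17}$$

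For a function $Z(t,s)$ write
$$\langle Z\rangle=\int_0^\tau\!\!\int_0^\tau K_\varepsilon(t-s)Z(t,s)\,dt\,ds.$$
If $\zeta$ is Lipschitz on $[0,\tau]$, integration by parts gives, for every $s$,
$$\Big|\int_0^\tau K_\varepsilon(t-s)\zeta'(t)\,dt\Big|\le\frac2\varepsilon\sup|\zeta|. \tag{18}$$

**Step 2: the two entropy inequalities on one branch.** Extend the exact solution by its trace: $\rho(s,y)=p(s)$ for $y<0$. By (5), $|H(p(s))|\le\Lambda$, and so $|p(s)|\le M$. In all integrals below, **$k$ stands for $\rho(s,y)$**.

For $t\in[t_n,t_{n+1})$, take $\kappa_j,\mu_j,\pi_j$ at step $n$. Let $\eta_j(t,k)$ be the affine interpolation in $t$ between $|\rho^n_j-k|$ and $|\rho_j^{n+1}-k|$. Then
$$h\,\partial_t\eta_j+\mu_j(k)=q(\kappa_j,k)-q(\kappa_{j+1},k),\qquad h|\partial_t\eta_j|\le\beta_j .$$
Define the following functions of $(t,s)$:
$$\mathcal A=\sum_{j\ge1}\int_{\mathbb R}h\varphi_j\,\eta_j(t,k)\,dy,\qquad\mathcal M=\sum_{j\ge1}\int_{\mathbb R}\varphi_j\,\mu_j(k)\,dy\ \ge0,$$
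$$\mathcal B=\sum_{j\ge1}\int_0^\infty\psi_j\int|\xi-k|\,d\pi_j(\xi)\,dy,\qquad\mathcal D=\sum_{j\ge2}\int_0^\infty\psi_j\,\eta_j(t,k)\,dy.$$
All series converge absolutely, because the kernels decay exponentially and both solutions equal the same constant far out. By (7), $\mathcal D$ is $C$-Lipschitz in $(t,s)$, $\mathcal A$ is Lipschitz in $t$, and $\mathcal B$ is Lipschitz in $s$.

Summation by parts gives
$$\partial_t\mathcal A+\mathcal M=-\sum_{j\ge1}\int_{\mathbb R}\psi_j'\,q(\kappa_j,k)\,dy .$$
For a constant $\xi$, (2) and (C) give
$$\partial_s\int_0^\infty\psi_j|\xi-k|\,dy\le\int_0^\infty\psi_j'\,q(\xi,k)\,dy+\psi_j(0)\,q(\xi,p(s)).$$
By our extension of $\rho$, the right side equals $\int_{\mathbb R}\psi_j'\,q(\xi,k)\,dy+\psi_j(-\infty)\,q(\xi,p(s))$. Hence
$$\partial_s\mathcal B\le\sum_{j\ge1}\int_{\mathbb R}\psi_j'\int q(\xi,k)\,d\pi_j(\xi)\,dy+q(\kappa_1,p(s)).$$
Add the two relations. The integrals with $j=1$ cancel. For $j\ge2$ use (14) and (17), and then (7) and (8). We get, for a.e. $(t,s)$,
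$$\partial_t\mathcal A+\partial_s\mathcal B+\mathcal M\le q(\kappa_1,p(s))+C\varepsilon(\mathcal M+1). \tag{19}$$

**Step 3: replacing $\mathcal A$ and $\mathcal B$ by $\mathcal D$.** Write $\mathcal A=\mathcal D+\mathcal A_1+\mathcal A_2$ and $\mathcal B=\mathcal D+\mathcal B_1+\mathcal B_2$, where
$$\mathcal A_2=\sum_{j\ge2}\int_0^\infty(h\varphi_j-\psi_j)\,\eta_j\,dy,\qquad\mathcal B_2=\sum_{j\ge2}\int_0^\infty\psi_j\Big(\int|\xi-k|\,d\pi_j-|\rho^n_j-k|\Big)dy .$$

The remainder $\mathcal A_1$ consists of the term $j=1$ and the integrals over $y<0$. The remainder $\mathcal B_1$ consists of the term $j=1$ and a time interpolation error, which is at most $\Delta t\sum_j\beta_j$. By (16) and (7), $|\mathcal A_1|+|\mathcal B_1|\le C\delta$. So (18) gives
$$|\langle\partial_t\mathcal A_1\rangle|+|\langle\partial_s\mathcal B_1\rangle|\le C\varepsilon.$$
By (17) and (7), $|\partial_t\mathcal A_2|\le C\varepsilon\sum_j\beta_j\le C\varepsilon$.

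By (13), (17) and (8), $0\le\mathcal B_2\le C\sqrt h\,\min(1,\mathcal M)$. Integrate by parts in $s$ and use $|K_\varepsilon'|=K_\varepsilon/\varepsilon$. This gives
$$\langle\partial_s\mathcal B_2\rangle\ge-\int_0^\tau K_\varepsilon(t)\mathcal B_2(t,0)\,dt-\varepsilon^{-1}\langle\mathcal B_2\rangle\ge-C\sqrt h-Ch^{1/6}\langle\mathcal M\rangle .$$
Averaging (19) therefore yields
$$\langle(\partial_t+\partial_s)\mathcal D\rangle+(1-Ch^{1/6})\langle\mathcal M\rangle\le\langle q(\kappa_1,p(s))\rangle+C\varepsilon. \tag{20}$$
For small $h$ the second term on the left is nonnegative, and we drop it.

**Step 4: the junction.** For a.e. $s$ we have $p(s)\in\mathcal G$ and $|\lambda(p(s))|\le\Lambda$. Fix such an $s$ and choose $r$ by Lemma 6. Let $e(t)\in[0,4M]$ be the affine interpolation of the numbers $e^n$ of Lemma 8. By (10) and (18),
$$\int_0^\tau K_\varepsilon(t-s)\sum_{i=1}^2q_i(\kappa_{i,1},p_i(s))\,dt\le-h\int_0^\tau K_\varepsilon(t-s)e'(t)\,dt\le\frac{Ch}\varepsilon .$$
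The final bound does not involve $r$, so we can integrate it in $s$. Summing (20) over the two branches gives, for $\mathcal E=\mathcal D_1+\mathcal D_2$,
$$\langle(\partial_t+\partial_s)\mathcal E\rangle\le C\varepsilon. \tag{21}$$

**Step 5: conclusion.** Integrate along the lines $t-s=z$. The endpoints of each line in $[0,\tau]^2$ are within $|z|$ of $(0,0)$ and $(\tau,\tau)$. Since $\mathcal E$ is $C$-Lipschitz,
$$\langle(\partial_t+\partial_s)\mathcal E\rangle=(1-e^{-\tau/\varepsilon})\big(\mathcal E(\tau,\tau)-\mathcal E(0,0)\big)+O(\varepsilon).$$
Also $e^{-\tau/\varepsilon}|\mathcal E(\tau,\tau)-\mathcal E(0,0)|\le C\tau e^{-\tau/\varepsilon}\le C\varepsilon$. So (21) gives
$$\mathcal E(\tau,\tau)\le\mathcal E(0,0)+C\varepsilon.$$

At any grid time $t$, on each branch, the identity $\sum_j\psi_j=1$ together with (16) and (8) gives
$$\begin{aligned}\big|\mathcal D(t,t)-\|\rho^h(t)-\rho(t)\|_{L^1}\big|&\le C\delta+\int_h^\infty\!\!\int_0^\infty K_\delta(y-x)\,|\rho^h(t,x+h)-\rho^h(t,y)|\,dy\,dx\\&\le C\sqrt\delta=C\varepsilon .\end{aligned}$$
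The initial error is at most $h\,TV(\rho^0)$. Hence $\|\rho^h(\tau)-\rho(\tau)\|_{L^1(\Gamma)}\le Ch^{1/3}$. ∎

## 6. Proof of Theorem 3

We work in the variables (3). Small oscillations of the incoming flux will become large, slow, narrow oscillations on the right, which the scheme smears out.

**Parameters.** For $m\ge1$ put $a_m=2^{-m}$, $\tau_m=1/m!$ and $b_m=2\tau_m/\nu$. For positive integers $P_m$, put
$$c_m=\frac1{16P_m},\qquad h_m=\frac{c_m^2\tau_m}{P_m}=16\,c_m^3\tau_m .$$
Choose the $P_m$ inductively, so large that
$$c_{m+1}\le a_{m+1}c_m\tau_m/m,\qquad\gamma(h_m)\le a_{m+1}\tau_m/m. \tag{22}$$

**Fluxes.** Let $H_L(a)=|a|$. Let $H_R=H$ be even, with $H(0)=0$, slope $c_m$ on $(a_{m+1},a_m)$, and slope $1$ on $(a_1,\infty)$. These fluxes have the properties stated in the theorem.

The junction flux is $F_0(a,b)=\max\{a_+,H(b_-)\}$, where $a_\pm=\max(\pm a,0)$. For nonnegative data the scheme is upwind: $f_j=v_{j-1}$ for $j\le0$, and $f_j=H(v_{j-1})$ for $j\ge1$.

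**Step 1: a model datum.** Fix $m$ and drop it from $c_m,\tau_m,P_m,h_m$. Define $w_m=a_{m+1}$ on $x>0$. On $x<0$, let $w_m$ take the values $H(a_m)$ and $H(a_{m+1})$ alternately, on consecutive intervals of length $c\tau$ starting from $0$.

The exact solution with datum $w_m$ is
$$v(t,x)=\begin{cases}w_m(x-t),&x<0,\\ (H|_{[0,\infty)})^{-1}\big(w_m(x/c-t)\big),&0<x<ct,\\ a_{m+1},&x>ct.\end{cases}$$
Indeed, each flux is affine on the range of values taken. The traces satisfy $H_L=H_R=F_0$, so they lie in the germ.

On $(0,c\tau)$, the function $v(\tau,\cdot)$ alternates between $a_m$ and $a_{m+1}$ on intervals of length $c^2\tau=Ph$. Thus
$$|v(\tau,x+Ph)-v(\tau,x)|=a_{m+1}\quad\text{for a.e. }x\in(0,c\tau-Ph). \tag{23}$$

For the numerical solution, set
$$y_0^n=\frac{v^n_{-1}-H(a_{m+1})}{c\,a_{m+1}},\qquad y^n_j=\frac{v^n_{j-1}-a_{m+1}}{a_{m+1}}\quad(j\ge1),\qquad\sigma=c\nu\le\tfrac12 .$$
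The values on the left are convex combinations of initial values, so $y^n_0\in[0,1]$. By induction, for $j\ge1$ we have $y_j^n\in[0,1]$ and
$$y_j^{n+1}=(1-\sigma)y_j^n+\sigma y^n_{j-1},\qquad y^0_j=0.$$
Set $y_0^n=0$ for $n<0$. Solving the recursion gives $y_j^n=\mathbb E\,y_0^{\,n-S_j}$, where $S_j$ is a sum of $j$ independent geometric variables:
$$\mathbb P(S_j=s)=\binom{s-1}{j-1}\sigma^j(1-\sigma)^{s-j},\qquad s\ge j.$$
The ratio
$$\frac{\mathbb P(S_{j+1}=s)}{\mathbb P(S_j=s)}=\frac{(s-j)\sigma}{j(1-\sigma)}$$
has mean $1$ and variance $1/(j(1-\sigma))\le2/j$ under the law of $S_j$. By Cauchy–Schwarz, $|y^n_{j+1}-y^n_j|\le\sqrt{2/j}$. In other words, $|v_j^n-v^n_{j-1}|\le a_{m+1}\sqrt{2/j}$.

Since $c\tau/2=8P^2h$, it follows that
$$|v^h(\tau,x+Ph)-v^h(\tau,x)|\le a_{m+1}/2\quad\text{for }x>c\tau/2.$$
Compare this with (23) on the interval $(c\tau/2,c\tau-Ph)$, whose length is at least $c\tau/4$. We obtain
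$$\|v^h(\tau)-v(\tau)\|_{L^1(0,c\tau)}\ge a_{m+1}c_m\tau_m/16. \tag{24}$$

**Step 2: one datum for all $m$.** For each $m\ge1$, let $v^0=w_m$ on $(-b_m,-b_{m+1})\cup(c_{m+1},c_m)$. Let $v^0=0$ elsewhere.

This datum is in $BV$. Inside $(-b_m,-b_{m+1})$ it has at most $2/(\nu c_m)$ jumps, each of size $c_ma_{m+1}$. The jump at $-b_m$ is at most $2a_m$, and $v^0$ is monotone on $(0,c_1)$.

Because the scheme is upwind, the numerical solution with mesh $h_m$ on $(0,c_m\tau_m)$ at time $\tau_m$ depends only on the datum in $(-b_m,c_m)$. The scheme is also an $L^1$-contraction. By Theorem 2(a), the exact solution has the same two properties. Moreover,
$$\|v^0-w_m\|_{L^1(-b_m,c_m)}\le c_ma_mb_{m+1}+c_{m+1}=o(a_{m+1}c_m\tau_m),$$
by (22) and because $b_{m+1}/\tau_m\to0$. So for the datum $v^0$ and all large $m$, (24) and (22) give
$$\|v^{h_m}(\tau_m)-v(\tau_m)\|_{L^1}\ge\frac{a_{m+1}c_m\tau_m}{32}\ge\frac{a_{m+1}\tau_m}{100}\,h_m^{1/3}\ge\frac m{100}\,\gamma(h_m)\,h_m^{1/3}.$$
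This proves the theorem. ∎
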